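\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rem}{\mathcal R}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the commutativity criterion for flows of Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo and Tione proved that the flows of two bounded Sobolev vector fields with bounded divergence commute exactly when the Lie bracket vanishes and the first flow is weakly differentiable along the second field. We give a short proof, valid for every $p\ge1$, by computing the limit of one difference quotient in two ways. The argument works at each fixed time and requires only local integrability of the weak derivative.
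\end{abstract}

\maketitle

\section{Introduction}

Consider two smooth bounded vector fields $X,Y$ on $\R^n$. The flow of $X$ is defined by
\[
\partial_t\Phi_t^X(z)=X(\Phi_t^X(z)),\qquad \Phi_0^X(z)=z,
\]
and likewise for $Y$. With the notation $[X,Y]\doteq DY\,X-DX\,Y$, one has the classical equivalence
\begin{equation}\label{classical}
\Phi_t^X\circ\Phi_s^Y=\Phi_s^Y\circ\Phi_t^X\quad\forall t,s\in\R
\qquad\Longleftrightarrow\qquad [X,Y]=0,
\end{equation}
which Rampazzo and Sussmann \cite{RS} extended to locally Lipschitz fields. For Sobolev fields, whose flows are understood in the sense of DiPerna--Lions and Ambrosio \cite{DPL,AMB}, the counterpart of \eqref{classical} is due to Colombo and Tione. This note gives a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{CT}}]\label{thm:main}
Assume that $X,Y\in W^{1,p}_{\loc}\cap L^\infty(\R^n,\R^n)$ for some $p\ge1$, and that $\dv X,\dv Y\in L^\infty(\R^n)$. For the Regular Lagrangian Flows $\Phi^X,\Phi^Y$, the following conditions are equivalent:
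\begin{enumerate}
\item for every $s,t\in\R$, one has $\Phi_t^X\circ\Phi_s^Y=\Phi_s^Y\circ\Phi_t^X$ a.e.\ in $\R^n$;
\item $[X,Y]=0$ a.e.\ and, for every $t\in\R$, the map $\Phi_t^X$ has a locally bounded weak (Lie) derivative in direction $Y$, in the sense of Definition~\ref{def:weak}.
\end{enumerate}
\end{theorem}

The proof gives slightly more: if $[X,Y]=0$ and, for \emph{one} value of $t$, the map $\Phi_t^X$ has a \emph{locally integrable} weak derivative in direction $Y$, then this $\Phi_t^X$ commutes with every $\Phi_s^Y$. By comparison, \cite[Proposition 3.2]{CT} uses an $L^{p'}_{\loc}$ bound on the derivative which is locally uniform in time.

\medskip

The equivalence \eqref{classical} holds with no extra condition when one field is Lipschitz \cite{CT,RST} (see also \cite{BON}), and for continuous fields in the plane \cite{RZ}. Recently Bianchini and Talamini \cite{BT} proved it for $p\ge2$, by means of maximal functions, Lipschitz truncations and a dyadic decomposition of the commutator of the flows. They also showed that it fails for $1\le p<2$. In that range, therefore, the differentiability condition cannot be removed from Theorem~\ref{thm:main}.

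\medskip

Our strategy is to fix $t$ and let $h\to0$ in the quotient
\begin{equation}\label{quotient}
\frac{\Phi_t^X\circ\Phi_h^Y-\Phi_t^X}{h}.
\end{equation}
Weak differentiability in direction $Y$ means exactly that \eqref{quotient} converges in $L^1_{\loc}$ (Proposition~\ref{prop:L1}). The condition $[X,Y]=0$, on its own, forces \eqref{quotient} to converge in measure to $Y\circ\Phi_t^X$ (Proposition~\ref{prop:measure}). When both hold the limits agree, so $\Phi_t^X$ sends trajectories of $Y$ to trajectories of $Y$.

In \cite{CT}, commutativity is first translated into the vanishing of a family of distributions $T_{t,s}$, using Liouville's equation for the density of the flow. This is reduced to the vanishing of a second family $T_t$ by a renormalization lemma followed by a further mollification argument. Finally, an evolution equation for the weak derivative is derived by renormalizing again, with the Sobolev map $X$ as nonlinearity. None of these three steps is needed here. Apart from the well-posedness of the flow, we use one application of the DiPerna--Lions commutator estimate, an elementary Taylor inequality and Gronwall's lemma. The first two are proved below in a few lines each.

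\medskip

Several ingredients come from earlier work. From \cite{CT} we keep the linear ODE solved by $Y\circ\Phi_t^X$, the recovery of the bracket by differentiation at $t=0$, and the final appeal to uniqueness for a conjugated flow. A formal outline of that argument in terms of \eqref{quotient} is in \cite[Section 1.1]{BT}. Proposition~\ref{prop:L1} is a version of the usual correspondence between the Eulerian and Lagrangian descriptions in \cite{DPL}. Proposition~\ref{prop:measure} is a directional analogue of the differentiability in measure of Le Bris and Lions \cite{LL}. For $p>1$ it also follows from the approximate differentiability of the flow \cite{CDL}, through \cite[Lemma 3.3]{CT} and the comments after \cite[Corollary 1.2]{CT}; we use none of these results.

The closest antecedent of our proof of Proposition~\ref{prop:measure} is that of \cite[Theorem 4.1]{RST}. There Rigoni, Stepanov and Trevisan apply Gronwall's lemma to the same quantity when $X$ is Lipschitz, and control the Taylor remainder by a maximal function inequality from \cite{BH}. Two changes make this work for $X\in W^{1,1}_{\loc}$. We truncate the unknown, so that only points at distance $O(|h|)$ are ever compared, and we can then replace the maximal function by an average at that single scale.

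\section{Notation and preliminaries}

From now on $X,Y$ are as in Theorem~\ref{thm:main}, and $b$ stands for either of them. Only their $W^{1,1}_{\loc}$ regularity is used. We work with everywhere defined Borel representatives, chosen so that $|b|\le\|b\|_\infty$, and we write $(\cdot,\cdot)$ for the scalar product. The following is \cite[Definition 2.1]{CT}, in the local form that applies to flow maps.

\begin{definition}\label{def:weak}
Let $F\in L^\infty_{\loc}(\R^n,\R^d)$ and $f\in L^1_{\loc}(\R^n,\R^d)$. We call $f$ the weak (Lie) derivative of $F$ in direction $b$, and write $\partial_bF=f$, if
\begin{equation}\label{weak}
\int_{\R^n}(F,D\varphi\, b)+(F,\varphi)\dv b\,dz=-\int_{\R^n}(f,\varphi)\,dz\qquad\forall\varphi\in C^1_c(\R^n,\R^d).
\end{equation}
\end{definition}

The derivative is unique, and the Leibniz rule gives $\partial_bF=DF\,b$ for $F\in W^{1,1}_{\loc}\cap L^\infty_{\loc}$. In particular
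\begin{equation}\label{examples}
\partial_b\,\id=b,\qquad \partial_XY=DY\,X,\qquad\partial_YX=DX\,Y.
\end{equation}

\subsection{What we use of the DiPerna--Lions--Ambrosio theory}

A Regular Lagrangian Flow of $b$ is a Borel map $(t,z)\mapsto\Phi_t(z)$ on $\R\times\R^n$ such that $(\Phi_t)_\#\mathcal L^n\le C_T\mathcal L^n$ whenever $|t|\le T$, and such that for every $t$
\begin{equation}\label{ode}
\Phi_t(z)=z+\int_0^tb(\Phi_\tau(z))\,d\tau\qquad\text{for a.e. }z.
\end{equation}
We take for granted the basic well-posedness theorem, see \cite[Section III]{DPL} and \cite[Section 6]{AMB}: a Regular Lagrangian Flow $\Phi^b$ exists; any two of them agree a.e.\ at each time; $\Phi^b_t\circ\Phi^b_s=\Phi^b_{t+s}$ a.e.\ for all $t,s$; and
\begin{equation}\label{density}
(\Phi^b_t)_\#\mathcal L^n=\xi_t\,\mathcal L^n\qquad\text{with}\qquad e^{-|t|\|\dv b\|_\infty}\le\xi_t\le e^{|t|\|\dv b\|_\infty}.
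\end{equation}

Replacing $\Phi^b_t$ by the right-hand side of \eqref{ode} and using Fubini's theorem, we may assume that $|\Phi_t^b-\id|\le|t|\|b\|_\infty$ and that, for a.e.\ $z$, \eqref{ode} holds for all $t$. By \eqref{density}, identities valid a.e.\ remain so after composition on the right with $\Phi^b_t$, and
\begin{equation}\label{comp}
\|g\circ\Phi_t^b\|_{L^1(B_R)}\le e^{|t|\|\dv b\|_\infty}\|g\|_{L^1(B_{R+|t|\|b\|_\infty})}\qquad\forall g\in L^1_{\loc}.
\end{equation}
Moreover $g\circ\Phi^b_t\to g$ in $L^1_{\loc}$ as $t\to0$. This is clear for continuous $g$, and extends to $g\in L^1_{\loc}$ by \eqref{comp}.

The last fact we need is the commutator estimate of \cite[Lemma II.1]{DPL}, whose proof is recalled in the appendix. Here $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$, where $\rho\in C_c^\infty(B_1)$ has integral one.

\begin{lemma}\label{lem:comm}
If $\partial_bF=f$, then $D(F\star\rho_\eps)\,b\to f$ in $L^1_{\loc}$ as $\eps\to0$.
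\end{lemma}

\section{Two limits of one difference quotient}

For $h\neq0$, set
\[
\Delta_h^bF\doteq\frac{F\circ\Phi_h^b-F}{h},
\]
so that \eqref{quotient} is $\Delta_h^Y\Phi_t^X$. Our first claim is that weak derivatives can be read along the flow.

\begin{prop}\label{prop:L1}
For $F\in L^\infty_{\loc}(\R^n,\R^d)$ and $f\in L^1_{\loc}(\R^n,\R^d)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\partial_bF=f$;
\item[(b)] for every $s\in\R$, one has $F\circ\Phi_s^b=F+\int_0^sf\circ\Phi_\tau^b\,d\tau$ a.e.;
\item[(c)] $\Delta_h^bF\to f$ in $L^1_{\loc}$ as $h\to0$.
\end{enumerate}
\end{prop}

The second claim involves no differentiability assumption on the flow.

\begin{prop}\label{prop:measure}
If $[X,Y]=0$ a.e., then for every $t\in\R$
\[
\Delta_h^Y\Phi_t^X\to Y\circ\Phi_t^X\qquad\text{locally in measure as }h\to0.
\]
\end{prop}

We first deduce the theorem, and then prove the two propositions.

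\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Assume (1). By \eqref{examples}, Proposition~\ref{prop:L1} and \eqref{comp},
\[
\Delta_h^Y\Phi_t^X=(\Delta_h^Y\id)\circ\Phi_t^X\to Y\circ\Phi_t^X\qquad\text{in }L^1_{\loc}.
\]
Hence, again by Proposition~\ref{prop:L1}, $\Phi_t^X$ has the bounded weak derivative
\begin{equation}\label{invariance}
\partial_Y\Phi_t^X=Y\circ\Phi_t^X.
\end{equation}
Subtracting $\partial_Y\id=Y$ and dividing by $t$, we get $\partial_Y(\Delta_t^X\id)=\Delta_t^XY$. As $t\to0$, we have $\Delta_t^X\id\to X$ and $\Delta_t^XY\to\partial_XY$ in $L^1_{\loc}$. Passing to the limit in \eqref{weak} gives $\partial_YX=\partial_XY$, that is, $[X,Y]=0$ a.e.

\medskip

Conversely, let $[X,Y]=0$, and fix any $t$ for which $\partial_Y\Phi_t^X$ exists in $L^1_{\loc}$. The quotients $\Delta_h^Y\Phi_t^X$ converge locally in measure to $\partial_Y\Phi_t^X$ by Proposition~\ref{prop:L1}, and to $Y\circ\Phi_t^X$ by Proposition~\ref{prop:measure}. So \eqref{invariance} holds, and Proposition~\ref{prop:L1}(b) gives, for every $s$,
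\[
\Phi_t^X\circ\Phi_s^Y=\Phi_t^X+\int_0^sY\circ\Phi_t^X\circ\Phi_\tau^Y\,d\tau\qquad\text{a.e.}
\]
Composing with $\Phi_{-t}^X$, we see that $Z_s\doteq\Phi_t^X\circ\Phi_s^Y\circ\Phi_{-t}^X$ solves \eqref{ode} for the field $Y$. By \eqref{density} it is a Regular Lagrangian Flow, so $Z_s=\Phi_s^Y$ a.e.\ by uniqueness. Composing with $\Phi_t^X$, we obtain $\Phi_t^X\circ\Phi_s^Y=\Phi_s^Y\circ\Phi_t^X$ a.e. Under (2) this applies to every $t$, and (1) follows. \qed

\subsection{Proof of Proposition~\ref{prop:L1}}

(a)$\Rightarrow$(b). Let $F_\eps\doteq F\star\rho_\eps$. By the classical chain rule, (b) holds for the pair $F_\eps$, $DF_\eps\, b$. We let $\eps\to0$, using Lemma~\ref{lem:comm} and \eqref{comp}.

\smallskip

(b)$\Rightarrow$(c). We have $\Delta_h^bF=\frac1h\int_0^hf\circ\Phi_\tau^b\,d\tau$, and $f\circ\Phi_\tau^b\to f$ in $L^1_{\loc}$ as $\tau\to0$.

\smallskip

(c)$\Rightarrow$(a). For every $G\in L^1(\R^n)$,
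\begin{equation}\label{mean}
\int_{\R^n}\Delta_h^bG\,dz=\int_{\R^n}G\,\frac{\xi_h-1}{h}\,dz\longrightarrow-\int_{\R^n}G\dv b\,dz\qquad\text{as }h\to0.
\end{equation}
Indeed, for $G\in C^1_c$ the left-hand side tends to $\int DG\,b=-\int G\dv b$ by the implications already proved. The general case follows by density, since by \eqref{density} the functions $(\xi_h-1)/h$ are uniformly bounded for $|h|\le1$. Now take $G=(F,\varphi)$ with $\varphi\in C^1_c(\R^n,\R^d)$. Then
\[
\Delta_h^bG=(\Delta_h^bF,\varphi\circ\Phi_h^b)+(F,\Delta_h^b\varphi)\longrightarrow(f,\varphi)+(F,D\varphi\,b)\qquad\text{in }L^1(\R^n),
\]
because $\varphi\circ\Phi^b_h\to\varphi$ uniformly and all terms vanish outside a fixed ball. Together with \eqref{mean}, this is \eqref{weak}. \qed

\subsection{Proof of Proposition~\ref{prop:measure}}

We need a bound on the Taylor remainder
\[
\Rem(x,y)\doteq X(y)-X(x)-DX(x)(y-x)
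\]
in which the two points are separated. It is a single-scale variant of the inequalities in \cite{BH}.

\begin{lemma}\label{lem:taylor}
There are Borel functions $e_r\ge0$, $r>0$, such that $e_r\to0$ in $L^1_{\loc}$ as $r\to0$ and
\[
|\Rem(x,y)|\le r\big(e_r(x)+e_r(y)\big)\qquad\text{whenever }|x-y|\le r.
\]
\end{lemma}

\begin{proof}
The map $a\mapsto\Rem(x,a)-\Rem(y,a)$ is affine, so its average over $B_r(y)$ equals its value at the center, which is $\Rem(x,y)$. Since $B_r(y)\subset B_{2r}(x)\cap B_{2r}(y)$, the inequality holds with
\[
e_r(x)\doteq\frac1{r|B_r|}\int_{B_{2r}}|\Rem(x,x+u)|\,du.
\]
For each $u$ and a.e.\ $x$ we have $\Rem(x,x+u)=\int_0^1\big(DX(x+\theta u)-DX(x)\big)u\,d\theta$. Therefore
\[
\|e_r\|_{L^1(B_R)}\le2^{n+1}\sup_{|u|\le2r}\|DX(\cdot+u)-DX\|_{L^1(B_R)}\to0.\qedhere
\]
\end{proof}

We turn to the proposition. Replacing $X$ by $-X$ if necessary, we assume $t\ge0$. Fix $0<|h|\le1$, and set $K\doteq1+\|Y\|_\infty$ and $r\doteq K|h|$. For a.e.\ $z$, the curves
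\[
x_\tau\doteq\Phi_\tau^X(z),\qquad y_\tau\doteq\Phi_\tau^X(\Phi_h^Y(z)),\qquad v_\tau\doteq Y(z)+\int_0^\tau(DY\,X)(x_\sigma)\,d\sigma
\]
are absolutely continuous on $[0,t]$, and the first two are trajectories of $X$. We apply Proposition~\ref{prop:L1}(b) to $\partial_XY=DY\,X$. By Fubini's theorem, for a.e.\ $z$ the equality $v_\tau=Y(x_\tau)$ holds for a.e.\ $\tau$ and for $\tau=t$. In particular $|v_\tau|\le\|Y\|_\infty$. Since $[X,Y]=0$ a.e., we also have, for a.e.\ $z$ and a.e.\ $\tau$,
\[
\dot v_\tau=(DY\,X)(x_\tau)=(DX\,Y)(x_\tau)=DX(x_\tau)v_\tau.
\]
It follows that
\[
w_\tau\doteq\frac{y_\tau-x_\tau}{h}-v_\tau\qquad\text{solves}\qquad\dot w_\tau=DX(x_\tau)w_\tau+\frac{\Rem(x_\tau,y_\tau)}{h}.
\]

Consider the absolutely continuous function $m_\tau\doteq\min\{|w_\tau|,1\}$. Its derivative vanishes a.e.\ on the set where $|w_\tau|\ge1$. Where $|w_\tau|<1$ we have $|y_\tau-x_\tau|\le r$, so Lemma~\ref{lem:taylor} applies. In both cases
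\[
\dot m_\tau\le|DX(x_\tau)|\,m_\tau+K\big(e_r(x_\tau)+e_r(y_\tau)\big)\qquad\text{for a.e. }\tau\in[0,t].
\]
The function $A(z)\doteq\int_0^t|DX(x_\tau)|\,d\tau$ does not depend on $h$, and it is finite a.e.\ by \eqref{comp}. Gronwall's lemma now gives, a.e.\ in $\R^n$,
\[
e^{-A}\min\big\{|\Delta_h^Y\Phi_t^X-Y\circ\Phi_t^X|,1\big\}\le|\Delta_h^Y\id-Y|+K\int_0^t\big(e_r\circ\Phi_\tau^X+e_r\circ\Phi_\tau^X\circ\Phi_h^Y\big)\,d\tau.
\]
As $h\to0$, the right-hand side tends to $0$ in $L^1_{\loc}$: the first term by Proposition~\ref{prop:L1}, and the second by Lemma~\ref{lem:taylor} and \eqref{comp}. Since $e^{-A}$ is a fixed function which is positive a.e., the minimum on the left tends to $0$ locally in measure. \qed

\section{A consequence of the proof}

Since each time is treated separately, the differentiability of the flow need only be checked along a sequence.

\begin{corollary}\label{cor}
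Suppose that $[X,Y]=0$ a.e.\ and that $\partial_Y\Phi_{t_k}^X$ exists in $L^1_{\loc}$ for some nonzero times $t_k\to0$. Then the flows of $X$ and $Y$ commute.
\end{corollary}

\begin{proof}
The times $t$ for which $\Phi_t^X$ commutes with every $\Phi_s^Y$ form a subgroup $S$ of $\R$. By Section~\ref{sec:main}, $S$ contains every $t_k$, and $t\in S$ if and only if \eqref{invariance} holds. The latter is a closed condition, because $t\mapsto\Phi_t^X$ and $t\mapsto Y\circ\Phi_t^X$ are continuous in $L^1_{\loc}$ by Proposition~\ref{prop:L1}(b). Thus $S$ is a closed subgroup which is not discrete, and so $S=\R$.
\end{proof}

In particular, \eqref{classical} holds as soon as $\Phi^X_{t_k}\in W^{1,1}_{\loc}$ along such a sequence, with no control on the norms. This covers the Lipschitz case and the planar case treated in \cite[Section 4]{CT}, in both of which the flow of $X$ is known to be Sobolev.

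\appendix

\section{The commutator estimate}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
Testing \eqref{weak} componentwise with $\rho_\eps(x-\cdot)$ and substituting $z=x-\eps u$, we find
\begin{equation}\label{kernel}
D(F\star\rho_\eps)(x)\,b(x)-(f\star\rho_\eps)(x)=\int_{B_1}F(x-\eps u)\,k_\eps(x,u)\,du,
\end{equation}
where
\[
k_\eps(x,u)\doteq\Big(\nabla\rho(u),\frac{b(x)-b(x-\eps u)}{\eps}\Big)+\rho(u)\,(\dv b)(x-\eps u).
\]
The same identity for $F\equiv1$, $f\equiv0$ shows that $\int_{B_1}k_\eps(x,u)\,du=0$. We may therefore replace $F(x-\eps u)$ in \eqref{kernel} by $F(x-\eps u)-F(x)$. On $B_R\times B_1$ this difference is uniformly bounded and tends to $0$ in measure. On the same set $k_\eps$ converges in $L^1$, to $(\nabla\rho(u),Db(x)u)+\rho(u)\dv b(x)$, because $b\in W^{1,1}_{\loc}$. Hence the product tends to $0$ in $L^1(B_R\times B_1)$, and \eqref{kernel} tends to $0$ in $L^1(B_R)$. Since $f\star\rho_\eps\to f$ in $L^1_{\loc}$, the lemma follows.
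\end{proof}

\begin{thebibliography}{99}

\bibitem{AMB} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. \textbf{158} (2004), 227--260.

\bibitem{BT} S. Bianchini and L. Talamini, \emph{Rough vector fields with vanishing Lie brackets}, arXiv:2611.24175 (2026).

\bibitem{BH} B. Bojarski and P. Haj{\l}asz, \emph{Pointwise inequalities for Sobolev functions and some applications}, Studia Math. \textbf{106} (1993), 77--92.

\bibitem{BON} P. Bonicatto, \emph{A general Frobenius' Theorem via the transport of currents}, arXiv:2510.21478 (2025).

\bibitem{CT} M. Colombo and R. Tione, \emph{On the commutativity of flows of rough vector fields}, J. Math. Pures Appl. \textbf{159} (2022), 294--312. Statements are numbered as in arXiv:2011.08133.

\bibitem{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. \textbf{616} (2008), 15--46.

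\bibitem{DPL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{LL} C. Le Bris and P.-L. Lions, \emph{Renormalized solutions of some transport equations with partially $W^{1,1}$ velocities and applications}, Ann. Mat. Pura Appl. \textbf{183} (2004), 97--130.

\bibitem{RS} F. Rampazzo and H. J. Sussmann, \emph{Commutators of flow maps of nonsmooth vector fields}, J. Differential Equations \textbf{232} (2007), 134--175.

\bibitem{RZ} A. Rebucci and M. Zizza, \emph{Geometric interpretation of the vanishing Lie Bracket for two-dimensional rough vector fields}, arXiv:2406.02340 (2024).

\bibitem{RST} C. Rigoni, E. Stepanov and D. Trevisan, \emph{Lie brackets of nonsmooth vector fields and commutation of their flows}, J. London Math. Soc., doi:10.1112/jlms.12597. Statements are numbered as in arXiv:2011.07351.

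\end{thebibliography}

\end{document}
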